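# The existence problem for compact manifolds with parallel Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ECS manifold is a pseudo-Riemannian manifold with parallel Weyl tensor that is neither conformally flat nor locally symmetric. We determine all dimensions, signatures and types in which compact ECS manifolds exist. There are none in dimension four, while examples that are not Ricci-recurrent exist in every dimension $n\ge5$. We also determine the signatures in which a torus carries an ECS metric, and show that compact locally homogeneous examples exist in every dimension $n\geq 5$.

## 1. Introduction

Manifolds are connected, have no boundary, and have dimension $n\ge4$. We write $R,\rho,W$ for the curvature, Ricci and Weyl tensors. A metric is *essentially conformally symmetric* (ECS) if $\nabla W=0$ and neither $W$ nor $\nabla R$ vanishes identically. It is *Ricci-recurrent* if $\rho$ and $\nabla_v\rho$ are linearly dependent for every tangent vector $v$.

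The *Olszak distribution* $\mathcal D$ consists of the vectors $v$ with $g(v,\cdot)\wedge W(v',v'',\cdot,\cdot)=0$ for all $v',v''$. On an ECS manifold its rank $d$ is 1 or 2. Following Derdzinski and Terek [10], every ECS manifold has one of four types:

- **I:** $d=1$. Such a metric is always Ricci-recurrent.
- **II:** $d=2$, Ricci-recurrent.
- **III:** $d=2$, not Ricci-recurrent, and $\operatorname{rank}\rho\le1$ everywhere.
- **IV:** $d=2$, not Ricci-recurrent, and $\operatorname{rank}\rho=2$ somewhere.

### Previous results

Derdzinski and Roter [1] constructed the first compact ECS manifolds. They have type I, dimension $3j+2\ge 5$, and any indefinite signature. The best subsequent results are these.

- Compact examples of type I exist for all $n\ge5$ and all indefinite signatures (Derdzinski–Terek [6]).
- Compact examples of type II exist for all odd $n\ge5$, in signatures $(p,q)$ with $|p-q|=1$. They are geodesically incomplete, and include locally homogeneous ones in each such dimension (Derdzinski–Terek [7], with the correction [9]).
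- A compact four-dimensional ECS manifold cannot be Lorentzian (Derdzinski–Roter [5]) or, more generally, of type I (Derdzinski–Terek [8]).

All these examples are nontrivial torus bundles over the circle; see the accounts in [14] and [10]. To my knowledge, three of the questions posed by Derdzinski and Roter [2, Questions I, II, V] have remained open:

1. Is there a compact ECS manifold of dimension four?
2. Does any torus admit an ECS metric?
3. Is every compact ECS manifold Ricci-recurrent?

The paper [1] also left open whether its construction can produce a non-toral nilmanifold as the fibre.

### New results

Let $N^3$ be the Heisenberg nilmanifold, the quotient of $\mathbb R^3$ by the group generated by the maps sending $(x,y,z)$ to
$$(x+2\pi,\,y,\,z-2\pi y),\qquad (x,\,y+2\pi,\,z),\qquad (x,\,y,\,z+4\pi^2).$$
The forms $dx$, $dy$ and $dz+x\,dy$ descend to $N^3$.

**Theorem A.** *Let $n=p+q\ge4$. Compact ECS manifolds of signature $(p,q)$ exist exactly in the following cases.*

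| Type | Condition for existence |
|---|---|
| I | $n\ge5$ and $\min(p,q)\ge1$ |
| II | $n\ge5$ and $\min(p,q)\ge2$ |
| III | never |
| IV | $n\ge5$ and $\min(p,q)\ge2$ |

*Every case that occurs is realized by an explicit, real-analytic, geodesically complete metric on $N^3\times T^{n-3}$.*

In particular, **a compact four-manifold with parallel Weyl tensor is conformally flat or locally symmetric.**

**Theorem B.** *The torus $T^n$ admits an ECS metric of signature $(p,q)$ if and only if $n\ge5$ and $\min(p,q)\ge2$.*

**Theorem C.** *Compact locally homogeneous ECS manifolds of dimension $n$ exist if and only if $n\ge5$. There is one of type IV for $n=6$, and a geodesically incomplete one of type I for every $n\ge8$.*

So the answers to the three questions are no, yes and no. Section 6 also realizes the nilmanifold fibres.

Two parts of these statements were known. The first row of the table is due to [6, 8], with different underlying manifolds, and is reproved here. Existence in odd dimensions in Theorem C is due to [7], which we use for $n=5,7$. The rest is, to my knowledge, new.

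## 2. Conventions and quoted facts

We identify vectors with 1-forms using the metric. We set $\xi\wedge\zeta=\xi\otimes\zeta-\zeta\otimes\xi$ and $2\xi\zeta=\xi\otimes\zeta+\zeta\otimes\xi$. The first argument of $\nabla T$ is the direction of differentiation.

As in [4], $R(X,Y)=\nabla_Y\nabla_X-\nabla_X\nabla_Y+\nabla_{[X,Y]}$. Thus, if a form $\xi$ satisfies $\nabla\xi=\sum a_i\otimes\xi_i$, then
$$d\xi=\sum a_i\wedge\xi_i,\qquad -R(\cdot,\cdot)\xi=\sum\,(da_i\otimes\xi_i-a_i\wedge\nabla\xi_i).\tag{1}$$

We use the following known facts.

**(F1)** [4, Lemmas 2.1, 2.2; 10, §2]. On an ECS manifold, $\mathcal D$ is null and parallel, and contains the image of $\rho$. The tensor $\nabla\rho$ is totally symmetric, and $R=W+(n-2)^{-1}g\wedge\rho$, where $\wedge$ is the Kulkarni–Nomizu product. Moreover, $W(u,\cdot,\cdot,\cdot)=0$ for $u\in\mathcal D$, and $R(v,v',\cdot,\cdot)=W(v,v',\cdot,\cdot)=0$ for $v,v'\in\mathcal D^\perp$.

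**(F2)** [10, (1.3)]. An ECS manifold has $d=2$ if and only if $W=\pm\,\omega\otimes\omega$ for a parallel 2-form $\omega$ of rank two, defined up to sign. Then $\ker\omega=\mathcal D^\perp$.

**(F3)** Roter's models [13]; see [14, §3.1]. Let $(V,\langle\,,\rangle)$ be a pseudo-Euclidean space of dimension $n-2$. Let $A\ne0$ be a traceless self-adjoint operator on $V$, and let $f$ be a smooth function on an open interval $I$. The metric
$$\hat g=\langle(f(t)+A)v,v\rangle\,dt^2+dt\,ds+\langle dv,dv\rangle\tag{2}$$
on $I\times\mathbb R\times V$ is ECS if and only if $f$ is nonconstant. It then has type I if $\operatorname{rank}A\ge2$. It is geodesically complete if and only if $I=\mathbb R$.

Since $\mathcal D$ is null, every ECS manifold satisfies
$$\min(p,q)\ge d.\tag{3}$$

## 3. Dimension four

The obstruction is an integral formula. We allow complex coefficients so that it covers both values of $d$. All tensors are extended complex-multilinearly.

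**Proposition 1.** *Let $(M,g)$ be a compact pseudo-Riemannian four-manifold. Let $\omega$ be a parallel complex 2-form whose kernel $\mathcal N\subset TM\otimes\mathbb C$ is null and has rank two. Then $M$ is orientable and $\mathcal N$ has a null complement $H$. For any such $H$, define the function*
$$W_H=W(e_1,e_2,e_1,e_2),\qquad e_1,e_2\in H,\quad\omega(e_1,e_2)=1.$$
*Then $\int_M W_H\,\mathrm{vol}_g=0$.*

*Proof.* Choose any complement $H_0$ of $\mathcal N$. The metric pairs $H_0$ and $\mathcal N$ nondegenerately, so $g(Se,e')=-\frac12g(e,e')$ defines a bundle map $S:H_0\to\mathcal N$. Its graph is a null complement.

Fix a null complement $H$. Take a local frame $e_1,e_2$ of $H$ with $\omega(e_1,e_2)=1$, and the frame $u_1,u_2$ of $\mathcal N$ with $g(u_i,e_j)=\delta_{ij}$. Then $\omega=u_1\wedge u_2$. Two choices of $(e_1,e_2)$ differ by a matrix of determinant one. Hence the 2-forms
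$$\sigma=e_1\wedge e_2,\qquad\kappa=u_1\wedge e_1+u_2\wedge e_2$$
are globally defined.

Differentiating $g(e_i,e_j)=0$ and $\omega(e_1,e_2)=1$ gives, for some local 1-forms $a,b,c,\eta$,
$$\nabla e_1=a\otimes e_1+b\otimes e_2+\eta\otimes u_2,\qquad
\nabla e_2=c\otimes e_1-a\otimes e_2-\eta\otimes u_1.$$
Therefore $\nabla\sigma=\eta\otimes\kappa$. This shows that $\eta$ is globally defined and that $d\sigma=\eta\wedge\kappa$.

Since $\omega\wedge\kappa=0$, the nonzero 4-form $\omega\wedge\sigma$ is parallel. Its real and imaginary parts are parallel too. So $M$ is orientable, and $\omega\wedge\sigma$ is a nonzero constant multiple of $\mathrm{vol}_g$.

Next, $\eta=g(\nabla e_1,e_2)$, and the expression
$$g(\nabla_Xe_1,\nabla_Ye_2)=-a(X)\eta(Y)-\eta(X)a(Y)$$
is symmetric in $X,Y$. It follows that $d\eta=-R(\cdot,\cdot,e_1,e_2)$. Every term of $R-W$ contains a factor $g$, which vanishes on $H$. Thus $d\eta(e_1,e_2)=-W_H$.

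Finally, $\ker\sigma=H$ and $\eta\wedge d\sigma=\eta\wedge\eta\wedge\kappa=0$. Hence
$$d(\eta\wedge\sigma)=d\eta\wedge\sigma=-W_H\;\omega\wedge\sigma .$$
Stokes' theorem completes the proof. ∎

**Corollary 2.** *There is no compact four-dimensional ECS manifold.*

*Proof.* Suppose there is one. We may pass to finite covers.

*Case $d=2$.* By (F2) we may assume $W=\pm\omega\otimes\omega$ with $\omega$ globally defined. Its kernel $\mathcal D^\perp=\mathcal D$ is null. So $W_H$ is the constant $\pm1$, contradicting Proposition 1.

*Case $d=1$* (first proved in [8]). Locally choose a 1-form $\tau$ with kernel $\mathcal D^\perp$. Choose complex 1-forms $\theta_\pm$ that vanish on $\mathcal D$ and satisfy $g=2\theta_+\theta_-$ on $\mathcal D^\perp$. Put $\omega_\pm=\tau\wedge\theta_\pm$. The unordered pair of lines $\mathbb C\omega_\pm$ is determined by $g$ and $\mathcal D$. After passing to a double cover, both lines are global parallel subbundles.

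The forms $\omega_\pm$ span the space of 2-forms that vanish on $\mathcal D^\perp\times\mathcal D^\perp$ and have $\mathcal D$ in their kernel. By (F1),
$$W=a_+\,\omega_+\otimes\omega_++a_-\,\omega_-\otimes\omega_-+a_0\,(\omega_+\otimes\omega_-+\omega_-\otimes\omega_+).$$
The Ricci contraction of the right side is $2a_0\,\tau\otimes\tau$, so $a_0=0$. Each remaining summand is parallel, and we may assume the first is nonzero. After passing to a further double cover, it equals $\omega\otimes\omega$ for a parallel multiple $\omega$ of $\omega_+$. Proposition 1 applies to $\omega$.

Let $H$ be a null complement of $\ker\omega$. At each point it contains a vector $e$ with $\tau(e)=0$ and $\theta_+(e)=1$. Then $0=g(e,e)=2\theta_-(e)$, so $e\in\ker\omega_-$. Hence $\omega_-$ vanishes on $H$ and $W_H=1$, again a contradiction. ∎

## 4. Type III does not occur

The next argument is modelled on the classical proof that complete flat surfaces in $\mathbb R^3$ are cylinders [12]. Compact pseudo-Riemannian manifolds can be geodesically incomplete, so we follow the flow of a bounded vector field instead of a geodesic.

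**Proposition 3.** *A compact ECS manifold with $d=2$ and $\operatorname{rank}\rho\le1$ everywhere is Ricci-recurrent.*

*Proof.* We may assume that the form $\omega$ in (F2) is globally defined. The set
$$\hat U=\{\xi\in T^*M:\ \xi\ne0,\ \rho=\pm\,\xi\otimes\xi\}$$
is a possibly disconnected double cover of $\{\rho\ne0\}$. We pull everything back to $\hat U$, where $\xi$ is a smooth 1-form.

By (F1), $\xi$ is a section of $\mathcal D$. Locally choose a section $\zeta$ of $\mathcal D$ with $\omega=\xi\wedge\zeta$. As $\mathcal D$ and $\omega$ are parallel,
$$\nabla\xi=a\otimes\xi+b\otimes\zeta,\qquad\nabla\zeta=c\otimes\xi-a\otimes\zeta$$
for some 1-forms $a,b,c$. The tensor
$$\pm\nabla\rho=2a\otimes\xi\otimes\xi+b\otimes(\xi\otimes\zeta+\zeta\otimes\xi)$$
is totally symmetric. This forces $b=2k\xi$ and $a=l\xi+k\zeta$ for some functions $k,l$. By (1), $d\xi=k\omega$. Thus $k$ is well defined on $\hat U$ and changes sign under $\xi\mapsto-\xi$. It suffices to prove that $k=0$.

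The formula $R=W+(n-2)^{-1}g\wedge\rho$, with $\rho=\pm\xi\otimes\xi$ and $\xi\in\mathcal D$, gives $R(\cdot,\cdot)\xi=0$. The $\zeta$-component of this equation, computed by (1), is
$$0=db-2a\wedge b=2\,dk\wedge\xi+6k^2\omega.$$

Fix an auxiliary Riemannian metric on $M$, with norm $|\cdot|$, and a complement $H$ of $\mathcal D^\perp$ in $TM$. Define a vector field $X$ on $\hat U$ by $X\in H$ and $\omega(\cdot,X)=\xi$. Since $M$ is compact, $|\xi|$ and $|X|$ are bounded. We have $\xi(X)=0$ and $\zeta(X)=1$, so
$$Xk=3k^2,\qquad\nabla_X\xi=k\xi.$$

Suppose $k\not\equiv0$. Take the maximal forward integral curve of $X$, defined on $[0,T)$, starting at a point where $k=k_0>0$. The first equation gives $k>0$ along the curve and $T\le1/(3k_0)<\infty$.

The $\nabla$-derivative of the auxiliary metric is bounded on $M$. So the second equation gives, for a constant $C$,
$$\tfrac{d}{dt}|\xi|^2\ge(2k-C)|\xi|^2\ge-C|\xi|^2.$$
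Hence $|\xi|\ge\delta$ on $[0,T)$ for some $\delta>0$. But $\{\xi\in\hat U:|\xi|\ge\delta\}$ is compact, so the curve extends beyond $T$. This is a contradiction. ∎

## 5. Types II and IV on nilmanifolds

Derdzinski and Roter [3] showed that four-dimensional ECS metrics with $d=2$ are locally conformal to a simpler class of metrics, studied by Ruse. We use a conformal change of the same kind, after adding a Heisenberg direction.

Let $n\ge5$, and take coordinates $x,y,z,u,v,w_1,\dots,w_{n-5}$. Fix a constant $c$, signs $\varepsilon_j$, and functions $P,Q$ of $(x,y)$ on a connected open subset of the plane. Put
$$\phi_1=du+P\,dx,\qquad\phi_2=dv+Q\,dy,\qquad\zeta=2(dz+cx\,dy),$$
$$g_0=2\,dx\,\phi_1+2\,dy\,\phi_2+\zeta^2+\sum\varepsilon_j\,dw_j^2,\qquad K=3c^2+P_{yy}+Q_{xx}.$$

**Lemma 4.** *Suppose $K>0$, and set $h=K^{-1/4}$ and $g=h^{-2}g_0$. The Weyl tensor of $g$ is $-\omega\otimes\omega$, where $\omega=h^{-3}dx\wedge dy$ is parallel. With $(x^1,x^2)=(x,y)$ and subscripts denoting partial derivatives,*
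$$\rho=\frac{n-2}{h}\,h_{ij}\,dx^i\otimes dx^j,\qquad
\nabla\rho=\frac{n-2}{2h^2}\,(h^2)_{ijk}\,dx^i\otimes dx^j\otimes dx^k.\tag{4}$$
*In particular, $g$ is ECS with $d=2$ unless $h^2$ is a polynomial of degree at most two.*

*Proof.* Put $\alpha=dx\wedge dy$ and $\eta=c\zeta-P_y\,dx+Q_x\,dy$. Define a connection $\nabla^0$ by declaring $dx,dy,dw_j$ parallel and setting
$$\begin{aligned}
\nabla^0\zeta&=c\,(dx\otimes dy-dy\otimes dx),\\
\nabla^0\phi_1&=c\,dy\otimes\zeta+\eta\otimes dy,\\
\nabla^0\phi_2&=-c\,dx\otimes\zeta-\eta\otimes dx.
\end{aligned}\tag{5}$$
Then $\nabla^0g_0=0$. Replacing $\otimes$ by $\wedge$ on the right gives $2c\alpha$, $-P_y\alpha$ and $Q_x\alpha$. These are $d\zeta$, $d\phi_1$ and $d\phi_2$, so $\nabla^0$ is the Levi-Civita connection of $g_0$.

We have $d\eta=(2c^2+P_{yy}+Q_{xx})\alpha$. By (1), the curvature $R_0$ annihilates $dx,dy,dw_j,\zeta$, and
$$-R_0(\cdot,\cdot)\phi_1=K\alpha\otimes dy,\qquad-R_0(\cdot,\cdot)\phi_2=-K\alpha\otimes dx.$$
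So $R_0=-K\alpha\otimes\alpha$. Since $dx,dy$ span a null plane, $g_0$ is Ricci-flat and its Weyl tensor is $R_0$. By conformal covariance, $W=h^{-2}R_0=-h^{-6}\alpha\otimes\alpha$.

The standard conformal change formulas for $g=h^{-2}g_0$ are
$$\nabla\xi=\nabla^0\xi+h^{-1}\big(dh\otimes\xi+\xi\otimes dh-g_0(dh,\xi)\,g_0\big)\tag{6}$$
for 1-forms $\xi$, and
$$\rho=\rho_0+(n-2)h^{-1}\nabla^0dh+\big(h^{-1}\Delta_0h-(n-1)h^{-2}g_0(dh,dh)\big)g_0.$$
Here $\rho_0$, $\Delta_0h$ and $g_0(dh,dh)$ vanish, which gives the first formula in (4). Also, (6) gives
$$\nabla dx^i=h^{-1}(dh\otimes dx^i+dx^i\otimes dh).$$
Hence $\nabla\alpha=3h^{-1}dh\otimes\alpha$, and $\omega$ is parallel. The same formula shows that $\nabla\rho$ has components
$$(n-2)h^{-2}\,(hh_{ijk}+h_ih_{jk}+h_jh_{ik}+h_kh_{ij}),$$
which is the second formula in (4). ∎

For doubly periodic $P,Q$, the mean value of $K$ is $3c^2$. The Heisenberg term is therefore what permits $K>0$.

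**Proposition 5.** *For $n\geq5$ and $b\in\{0,1\}$, the formula*
$$\begin{aligned}g=\sqrt{3+\cos x+b\cos y}\;\Big[\,&2\,dx\,du+2\,dy\,dv-2b\cos y\,dx^2-2\cos x\,dy^2\\&+4(dz+x\,dy)^2+\sum_{j=1}^{n-5}\varepsilon_j\,dw_j^2\Big]\end{aligned}\tag{7}$$
*defines a geodesically complete ECS metric on $N^3\times T^{n-3}$. It has type II if $b=0$ and type IV if $b=1$.*

*Proof.* Apply Lemma 4 with $c=1$, $P=-b\cos y$ and $Q=-\cos x$. Then $K=3+\cos x+b\cos y>0$. The function $h^2$ is bounded and nonconstant, so $g$ is ECS with $d=2$. The metric and the coframe $dx,dy,\zeta,dw_j,\phi_1,\phi_2$ descend to $N^3\times T^{n-3}$, with $u,v,w_j$ as torus coordinates.

If $b=0$, then by (4) both $\rho$ and every $\nabla_X\rho$ are multiples of $dx\otimes dx$. So $g$ has type II.

If $b=1$, then $h$ has a nondegenerate minimum at $(0,0)$, so $\rho$ has rank two nearby. By analyticity, $\nabla\rho\ne0$ at some point where $\rho$ has rank two. At such a point $\lambda\otimes\rho$ is totally symmetric only if $\lambda=0$, so $\nabla\rho$ cannot have this form. Thus $g$ has type IV.

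For completeness, let $\gamma$ be a geodesic. The conservation laws of the Killing fields $\partial_u,\partial_v,\partial_z,\partial_{w_j}$ show that $dx,dy,\zeta,dw_j$ are bounded on $\dot\gamma$. The function $g_0(\dot\gamma,\dot\gamma)=h^2g(\dot\gamma,\dot\gamma)$ is also bounded. By (5) and (6),
$$\Big|\tfrac{d}{dt}\phi_i(\dot\gamma)\Big|=\big|(\nabla\phi_i)(\dot\gamma,\dot\gamma)\big|\le C\big(1+|\phi_i(\dot\gamma)|\big).$$
On bounded time intervals $\dot\gamma$ therefore stays in a compact subset of the tangent bundle. So $\gamma$ extends to all of $\mathbb R$. ∎

## 6. Type I on tori and nilmanifolds

We rewrite (2) in Rosen-type coordinates. This is a coordinate form of the method of first-order subspaces in [1].

**Lemma 6.** *Let $U:I\to GL(V)$ satisfy $\ddot U=(f+A)U$. Then*
$$\Omega(\xi,\xi')=\langle\dot U\xi,U\xi'\rangle-\langle U\xi,\dot U\xi'\rangle$$
*is independent of $t$. In the global coordinates $(t,r,\xi)$ defined by $v=U\xi$ and $s=r-\langle\dot U\xi,U\xi\rangle$,*
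$$\hat g=dt\,\big(dr+\Omega(\xi,d\xi)\big)+\langle U\,d\xi,U\,d\xi\rangle.\tag{8}$$

*Proof.* The form $\Omega$ is constant because $f+A$ is self-adjoint. To obtain (8), substitute into (2) the expressions $dv=\dot U\xi\,dt+U\,d\xi$ and
$$ds=dr-\big(\langle(f+A)v,v\rangle+\langle\dot U\xi,\dot U\xi\rangle\big)dt-\langle\dot U\,d\xi,U\xi\rangle-\langle\dot U\xi,U\,d\xi\rangle.\qquad∎$$

**Proposition 7.** *Let $n\ge5$ and $k=2+\cos\vartheta$, and let $\varepsilon_j$ be any signs. The formulas*
$$g_T=k^{-1/2}\Big[d\vartheta\,dr+\operatorname{Re}\big(e^{2i\vartheta}(dx+i\,dy)^2\big)+k^2\sum_{j=1}^{n-4}\varepsilon_j\,dw_j^2\Big],$$
$$g_N=k^{-1/2}\Big[4\,d\vartheta\,(dz+x\,dy)+dx^2+dy^2+k^2\sum_{j=1}^{n-4}\varepsilon_j\,dw_j^2\Big]$$
*define geodesically complete ECS metrics of type I on $T^n$ and on $N^3\times T^{n-3}$, respectively.*

*Proof.* Let $\vartheta(t)$ solve $\dot\vartheta=k^{1/2}$. It is a diffeomorphism of $\mathbb R$. With $'=d/d\vartheta$, for any exponent $m$,
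$$k^{-m}\frac{d^2}{dt^2}k^m=m\Big(m-\frac12\Big)\frac{k'^2}{k}+mk''.$$
Put $Z=k^{3/4}$ and $Y=k^{-1/4}e^{i\vartheta}$. Since $|Y|^2\dot\vartheta=1$, the ratio $\ddot Y/Y$ is real, and
$$\frac{\ddot Z}{Z}=\frac{3k'^2}{16k}+\frac34k'',\qquad\frac{\ddot Y}{Y}=\frac{3k'^2}{16k}-\frac14k''-k.$$
The difference of these ratios is $k''+k=2$. Thus $\ddot Z=FZ$ and $\ddot Y=(F-2)Y$ for a real function $F$.

The function $F$ is nonconstant. Otherwise, integrating $\ddot Z=FZ$ over a period would give $F=0$, and the periodic function $Z$ would be constant.

Let $V=\mathbb C\oplus\mathbb R^{n-4}$, with coordinates $\xi=(x+iy,w)$, and let $\Pi$ be the projection onto $\mathbb C$. Define
$$A=\frac4{n-2}-2\Pi,\qquad f=F-\frac4{n-2},\qquad U\xi=\big(Y\cdot(x+iy),\,Zw\big).$$
Then $U$ is invertible and $\ddot U=(f+A)U$. The operator $A$ is traceless, and it is invertible because $n\ge5$. It is self-adjoint for both inner products below. In both cases, (F3) shows that $\hat g$ is a complete ECS metric of type I.

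First take $\langle\xi,\xi\rangle=\operatorname{Re}\big((x+iy)^2\big)+\sum\varepsilon_jw_j^2$. The operators $U,\dot U$ are self-adjoint and commute, so $\Omega=0$. Then (8) is $g_T$, which is invariant under translation of any coordinate by $2\pi$.

Next take $\langle\xi,\xi\rangle=x^2+y^2+\sum\varepsilon_jw_j^2$. Since $\dot Y\bar Y-Y\dot{\bar Y}=2i$, we get $\Omega(\xi,d\xi)=2(x\,dy-y\,dx)$. The substitution $r=4z+2xy$ turns (8) into $g_N$. This metric descends to $N^3\times T^{n-3}$, with $\vartheta,w_j$ as torus coordinates. ∎

For $g_N$, the fibres of $\vartheta$ are the leaves of $\mathcal D^\perp$, and they are the non-toral nilmanifolds $N^3\times T^{n-4}$. This is the case left unrealized in [1].

**Proof of Theorem A.** Necessity follows from (3), Corollary 2 and Proposition 3.

For existence, $n\ge5$ implies $\max(p,q)\ge3$. Replacing $g$ by $-g$ if needed, we may assume that the required signature has at least three plus signs. The metric $g_N$ has signature $(3,1)$ together with $n-4$ arbitrary signs. The metrics (7) have signature $(3,2)$ together with $n-5$ arbitrary signs. Propositions 5 and 7 therefore cover every case. ∎

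## 7. Proof of Theorem B

The metric $g_T$ has signature $(2,2)$ together with $n-4$ arbitrary signs, which proves existence. By (3) and Corollary 2, it remains to exclude Lorentzian tori.

**Proposition 8.** *The fundamental group of a compact Lorentzian ECS manifold $M$ has no abelian subgroup of finite index.*

We use three further known results, needed only in this section.

**(a)** On a Lorentzian ECS manifold, the holonomy of the line bundle $\mathcal D$ lies in $\{\pm1\}$ [14, §2].

**(b)** (Leistner–Schliebner [11].) Suppose a compact Lorentzian manifold has a nonzero parallel null vector field $X$, with $R(v,v')=0$ for all $v,v'\perp X$. Then its universal cover is $\mathbb R^2\times V$ with a metric $G(t,v)\,dt^2+dt\,ds+\langle dv,dv\rangle$. Here $V$ is Euclidean and $X$ lifts to a constant multiple of $\partial_s$.

**(c)** [14, §3.2]. Every isometry of an ECS metric (2) that preserves $\partial_s$ has the form
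$$(t,s,v)\mapsto\big(t+\tau,\ s+s_0-\langle\dot u(t+\tau),2Cv+u(t+\tau)\rangle,\ Cv+u(t+\tau)\big).\tag{9}$$
Here $f(t+\tau)=f(t)$, the operator $C\in O(V)$ commutes with $A$, and $\ddot u=(f+A)u$.

*Proof.* Suppose the proposition fails. After passing to a finite cover, $\Gamma=\pi_1M$ is abelian and, by (a), $\mathcal D$ is spanned by a parallel field. By (F1), result (b) applies.

*Step 1: the universal cover is a model (2) with $I=\mathbb R$.* For the metric in (b), the forms $dt\wedge dv^i$ are parallel. Up to a constant factor, the matrix of $W$ in terms of these forms is the traceless part of $\operatorname{Hess}_vG$. Hence $\frac12\operatorname{Hess}_vG=f\,\mathrm{Id}+A$, with $A\ne0$ constant and traceless. Symmetry of the third derivatives of $G$ shows that $f$ depends only on $t$. So
$$G=\langle(f+A)v,v\rangle+2\langle\ell(t),v\rangle+G(t,0)$$
for some $\ell:\mathbb R\to V$. Solve $\ddot\chi=(f+A)\chi+\ell$ on $\mathbb R$. The substitution $v\mapsto v+\chi(t)$, $s\mapsto s-2\langle\dot\chi,v\rangle+\psi(t)$, with a suitable $\psi$, removes the last two terms. By (F3), $f$ is nonconstant.

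*Step 2: a bounded self-adjoint solution of the Riccati equation.* All elements of $\Gamma$ have the form (9). Their numbers $\tau$ are periods of $f$, so they form a group $\tau_0\mathbb Z$. We may take $\tau_0>0$, since the unbounded function $t$ cannot descend to $M$. Let $\Gamma_0$ be the subgroup with $\tau=0$. The fibres $(\{t\}\times\mathbb R\times V)/\Gamma_0$ of $M\to\mathbb R/\tau_0\mathbb Z$ are compact.

For an element of $\Gamma_0$ and a fixed $t$, the displacement $|Cv+u(t)-v|$ is $\Gamma_0$-invariant, by commutativity. It is therefore bounded, and so $C=\mathrm{Id}$.

Let $\mathcal L$ be the span of the solutions $u$ arising from $\Gamma_0$. For each $t$, evaluation $\mathcal L\to V$ is onto. Otherwise a nonzero linear function of $v$ would descend to a compact fibre.

Commutativity in (9) shows that the symplectic form $\langle\dot u_1,u_2\rangle-\langle u_1,\dot u_2\rangle$ on the $(2n-4)$-dimensional solution space vanishes on $\mathcal L$. Hence $\dim\mathcal L\le n-2$, and each evaluation map is an isomorphism. The relation $\dot u=Bu$ for $u\in\mathcal L$ now defines self-adjoint operators $B(t)$ with $\dot B+B^2=f+A$.

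Take an element of $\Gamma$ with $\tau=\tau_0$ and orthogonal part $C$. It commutes with $\Gamma_0$, so $u(t+\tau_0)=Cu(t)$ for all $u\in\mathcal L$. Thus $B(t+\tau_0)=CB(t)C^{-1}$, and $B$ is bounded.

*Step 3: the contradiction.* The operator $A$ has two eigenvalues $a_1<a_2$. Let $e$ be a unit $a_1$-eigenvector and put $\beta=\langle Be,e\rangle$. Then
$$\dot\beta+\beta^2\le\dot\beta+|Be|^2=f+a_1.$$
Choose $u\in\mathcal L$ whose component $y$ in the $a_2$-eigenspace is not identically zero. Then $\ddot y=(f+a_2)y$ and $y(t+\tau_0)=Cy(t)$. Consequently
$$\frac d{dt}\big(\langle y,\dot y\rangle-\beta|y|^2\big)\ge|\dot y-\beta y|^2+(a_2-a_1)|y|^2.$$
The function being differentiated is bounded, while $|y|^2$ is periodic and not identically zero. Integrating over $[0,\infty)$ gives a contradiction. ∎

## 8. Proof of Theorem C

Dimension four is excluded by Corollary 2. Dimensions 5 and 7 are covered by [7, Theorem 6.1].

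In each remaining dimension we exhibit a simply transitive isometry group $(0,\infty)^l\ltimes\mathbb R^{n-l}$, and a lattice in the first factor that preserves a lattice in the second. The semidirect product of these lattices is discrete and cocompact, so the quotient is a compact locally homogeneous manifold.

Put $\delta=(3+\sqrt5)/2$. For every integer $j$, the matrix $\operatorname{diag}(\delta^j,\delta^{-j})$ preserves a lattice in $\mathbb R^2$, because it is conjugate to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^j$.

### Dimension six

Apply Lemma 4 on $\{x,y>0\}$ with $c=0$, $\varepsilon_1=1$, $Q=0$ and $P=-\frac92x^{-4/3}y^{2/3}$. Then $h=(xy)^{1/3}$. Its Hessian is nondegenerate and $h^2$ is not a polynomial. As in Proposition 5, $g$ is ECS of type IV.

Substitute $2z=xz_1$, $w_1=yz_2$, $u=u'-xz_1^2/2$ and $v=v'-yz_2^2/2$. This gives
$$g=(xy)^{-2/3}\big(2\,dx\,du'+2\,dy\,dv'+x^2dz_1^2+y^2dz_2^2\big)-9\,x^{-2}dx^2.$$
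The metric is invariant under translations of $u',v',z_1,z_2$. For $\mu,\nu>0$ it is also invariant under
$$(x,y,u',v',z_1,z_2)\mapsto(\mu^2\nu x,\ \mu\nu^2y,\ \nu u',\ \mu v',\ \mu^{-1}z_1,\ \nu^{-1}z_2).$$
These maps generate a simply transitive group. The scalings with $\mu,\nu\in\delta^{\mathbb Z}$ preserve a product of lattices in the $(v',z_1)$-plane and the $(u',z_2)$-plane, as required.

### Dimensions $n\ge8$

We use a dilation-invariant model, as in [7], but with an operator $A$ of rank two. Let $m=\lfloor n/2\rfloor-1\ge3$. Give $V$ coordinates $x_1,y_1,\dots,x_m,y_m$, together with $x_{m+1}$ if $n$ is odd. Set
$$\langle\xi,\xi\rangle=2\sum_{j=1}^m x_jy_j+[\,x_{m+1}^2\,],$$
where terms in square brackets are present only for odd $n$.

Choose numbers $a$ and $\lambda_1,\dots,\lambda_m$ as follows.

- If $n\ne12$, put $a=-3/(n-6)$, $\lambda_2=1-a$, and $\lambda_j=a$ for $j\ne2$.
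- If $n=12$, put $a=7/2$, $\lambda_1=\lambda_3=a$, and $\lambda_2=\lambda_4=\lambda_5=1-a$.

Let $\Lambda$ multiply $x_j,y_j$ by $\lambda_j$ for $j\le m$, and multiply $x_{m+1}$ by $a$. In all cases
$$a\notin\{0,1,-\tfrac12\},\qquad\Lambda(\Lambda-1)=a(a-1),\qquad\operatorname{tr}\Lambda=-1.$$

Let $J$ be the self-adjoint operator with $\langle J\xi,\xi\rangle=2x_1y_3$. It has rank two, and satisfies $J^2=0$ and $\Lambda J=J\Lambda=aJ$. On $I=(0,\infty)$ put
$$f=a(a-1)t^{-2},\qquad A=(4a+2)J,\qquad U=t^\Lambda(1+t^2J).$$
By (F3), $\hat g$ is an incomplete ECS metric of type I.

The operator $U$ is invertible, and the identity $(a+2)(a+1)=a(a-1)+(4a+2)$ gives $\ddot U=(f+A)U$. As $U$ and $\dot U$ are self-adjoint and commute, $\Omega=0$. Lemma 6 yields
$$\hat g=dt\,dr+2\sum_{j=1}^m t^{2\lambda_j}dx_j\,dy_j+4t^{2a+2}dx_1\,dy_3+[\,t^{2a}dx_{m+1}^2\,].$$

Define rational numbers $c_0=1$ and $c_j=c_{j-1}+2\lambda_j$. Then $c_3-c_0=2a+2$. Since $\operatorname{tr}\Lambda=-1$, we have $c_m=0$ for even $n$ and $c_m=-a$ for odd $n$. Hence, for every $\mu>0$, the map
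$$t\mapsto\mu t,\qquad r\mapsto\mu^{-1}r,\qquad x_j\mapsto\mu^{c_{j-1}}x_j,\qquad y_j\mapsto\mu^{-c_j}y_j$$
is an isometry. These maps and the translations of $(r,\xi)$ generate a simply transitive group.

In each of the pairs $(r,x_1),(y_1,x_2),(y_2,x_3),\dots$, the two coordinates are scaled by reciprocal factors. For odd $n$ these pairs exhaust the coordinates $(r,\xi)$. For even $n$ only $y_m$ remains, and it is fixed. Let $L>0$ be a common denominator of the $c_j$. The scaling with $\mu=\delta^L$ then preserves a lattice in $\mathbb R^{n-1}$. This completes the proof of Theorem C. ∎

## References

1. A. Derdzinski, W. Roter, *Compact pseudo-Riemannian manifolds with parallel Weyl tensor*, Ann. Global Anal. Geom. 37 (2010), 73–90.
2. A. Derdzinski, W. Roter, *Global properties of indefinite metrics with parallel Weyl tensor*, in: Pure and Applied Differential Geometry – PADGE 2007, Shaker, 2007, 63–72; arXiv:0708.4211.
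3. A. Derdzinski, W. Roter, *Projectively flat surfaces, null parallel distributions, and conformally symmetric manifolds*, Tohoku Math. J. 59 (2007), 565–602.
4. A. Derdzinski, W. Roter, *The local structure of conformally symmetric manifolds*, Bull. Belg. Math. Soc. 16 (2009), 117–128.
5. A. Derdzinski, W. Roter, *On compact manifolds admitting indefinite metrics with parallel Weyl tensor*, J. Geom. Phys. 58 (2008); arXiv:0705.1106.
6. A. Derdzinski, I. Terek, *New examples of compact Weyl-parallel manifolds*, Monatsh. Math. 203 (2024), 859–871.
7. A. Derdzinski, I. Terek, *Compact locally homogeneous manifolds with parallel Weyl tensor*, Adv. Geom. 24 (2024), 493–503.
8. A. Derdzinski, I. Terek, *The metric structure of compact rank-one ECS manifolds*, Ann. Global Anal. Geom. 64 (2023); arXiv:2304.10388.
9. A. Derdzinski, I. Terek, *Corrections of minor misstatements in several papers on ECS manifolds*, arXiv:2404.09766.
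10. A. Derdzinski, I. Terek, *Ricci-recurrent ECS manifolds*, arXiv:2612.11391.
11. T. Leistner, D. Schliebner, *Completeness of compact Lorentzian manifolds with abelian holonomy*, Math. Ann. 364 (2016), 1469–1503.
12. W. S. Massey, *Surfaces of Gaussian curvature zero in Euclidean 3-space*, Tohoku Math. J. 14 (1962), 73–79.
13. W. Roter, *On conformally symmetric Ricci-recurrent spaces*, Colloq. Math. 31 (1974), 87–96.
14. I. Terek, *Compact plane waves with parallel Weyl curvature*, in: Progress in Lorentzian Geometry, Springer Proc. Math. Stat. 512, 2025, 383–405; arXiv:2407.07261.
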